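\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hs}{\mathcal{H}_{sym}}
\newcommand{\Swap}{\mathrm{Swap}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Quantum $t$-designs with $O(N^t/\epsilon)$ states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $\epsilon$-approximate $t$-design is a set of states in $\C^N$ whose $t$-th moment
agrees with that of the Haar measure up to a factor $1\pm\epsilon$. It needs
$\Omega(N^t)$ states, and spectral sparsification shows that $O(N^t/\epsilon^2)$ suffice.
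For every fixed $t$ and every $\epsilon\geq 2t^2/N$, we construct a design with
$O(N^t/\epsilon)$ states. On qubits, both the states and the corresponding measurement
have circuits of size polynomial in $t$ and $\log N$.
We then use the same method to obtain explicit unitary $t$-designs with relative error
$\epsilon$ and $O(N^{2t}/\epsilon^3)$ elements, which is optimal in $N$.
\end{abstract}

\section{Introduction}

A $t$-wise independent distribution is valuable because it can have a very small support.
This paper asks how small the support of its quantum analogue, a {\em quantum $t$-design},
can be. We use the notion of approximation introduced by Ambainis and Emerson \cite{AE},
now usually called relative error. For a probability distribution $(p_i,\ket{\phi_i})$
over unit vectors in $\C^N$ and for the Haar measure, write
\[ \sigma=\sum_i p_i(\proj{\phi_i})^{\otimes t},\qquad
\sigma_H=\int(\proj{\psi})^{\otimes t}\,d\psi .\]

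\begin{Definition}\label{def:approx}
{\rm\cite{AE}} The distribution $(p_i,\ket{\phi_i})$ is an $\epsilon$-approximate
$(t,t)$-design if
\[ (1-\epsilon)\sigma_H\leq\sigma\leq(1+\epsilon)\sigma_H \]
in the positive semidefinite order, and $\sum_i p_i\proj{\phi_i}=I/N$.
It is exact if $\epsilon=0$.
\end{Definition}

The operator $\sigma_H$ has rank $M=\binom{N+t-1}{t}$, so a design with $\epsilon<1$ has
at least $M\geq N^t/t!$ states. Upper bounds have come from three directions.
(Throughout, big-O constants may depend on $t$.)

First, there are explicit constructions. The main theorem of \cite{AE} gives $O(N^{3t})$
states with error $O(N^{-1/3})$, together with an efficient implementation of the associated
measurement. A second construction in \cite{AE}, whose analysis is given only in part, has
$O(N^t(\log N/\epsilon)^c)$ states for an unspecified constant $c$. Whether its measurement
is efficient was left open. O'Donnell, Servedio and Paredes \cite{OSP} gave explicit unitary
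designs, and hence state designs, of size $(N^t/\epsilon)^{O(1)}$. States with flat amplitudes
and pseudorandom phases are designs in trace distance \cite{NKM,BS,CSBH}, but their relative
error is bounded below by a constant. Zhang, Chen, You and Zhou \cite{ZCYZ} recently removed
this obstruction for $t=2,3$ by applying random single-qubit Clifford gates, with the aim of
minimizing depth.

Second, any exact design can be sparsified. The theorem of Batson, Spielman and Srivastava
\cite{BSS} selects and reweights $O(M/\epsilon^2)$ of its states so that the moment changes by
at most a factor $1\pm\epsilon$; see Aubrun and Lancien \cite{AL}. The procedure takes time
polynomial in $N^t$ rather than in $\log N$, and it gives no circuits. To our knowledge, this is
the best previous existence bound for general $t$ when $\epsilon\geq 1/N$.

Third, there are exact designs. For $t=2$, $O(N^2)$ states suffice \cite{KR,RS}. For $t\geq4$,
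the smallest published constructions that we know have $O(N^{2t-1})$ states and come from
spherical designs in $\mathbb{R}^{2N}$ \cite{Kup,Dillon}.

Thus the optimal exponent of $N$ was available either with an extra polylogarithmic factor or
without circuits, and the best known cost of accuracy was $1/\epsilon^2$.
Our contributions are the following:
\begin{enumerate}
\item We construct explicit $\epsilon$-approximate $(t,t)$-designs with $O(N^t/\epsilon)$ states
for all $\epsilon\geq 2t^2/N$, with efficient circuits when $N$ is a power of 2;
\item We improve on sparsification for all smaller $\epsilon$ as well, and show that the factor
$1/\epsilon$ is necessary for constructions of our type;
\item We construct explicit unitary $t$-designs with relative error $\epsilon$ and
$O(N^{2t}/\epsilon^3)$ elements.
\end{enumerate}

\section{Summary of results}

Let $\tau=\binom t2$. Our main result is

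\begin{Theorem}\label{thm:main}
Let $t\geq2$ and $2t^2/N\leq\epsilon\leq1$. There is an explicit $\epsilon$-approximate
$(t,t)$-design in $\C^N$, with equal probabilities, that consists of
\begin{enumerate}
\item $\lceil\tau/\epsilon\rceil\,N^t$ states, if $N$ is a power of 2;
\item at most $\lceil4\tau/\epsilon\rceil\,(2N)^t$ states, for arbitrary $N$.
\end{enumerate}
\end{Theorem}

Here $t$ need not be constant. For fixed $t$ and $\epsilon$, the size is optimal up to a constant
factor. At the error $N^{-1/3}$ considered in \cite{AE}, we use $O(N^{t+1/3})$ states, compared
with $O(N^{3t})$ in \cite{AE} and $O(N^{t+2/3})$ from sparsification. At error $O(1/N)$ we use
$O(N^{t+1})$ states, compared with $O(N^{t+2})$ from sparsification.

For $N=2^n$, the design is efficient in both of the senses considered in \cite{AE}:
\begin{enumerate}
\item Given its index, any state of the design can be prepared with $\mathrm{poly}(n,t)$ gates.
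\item The POVM with elements $Np_i\proj{\phi_i}$ can be implemented with $\mathrm{poly}(n,t)$
gates. It is a measurement in a randomly chosen orthonormal basis.
\end{enumerate}

The construction takes flat states with $t$-wise uniform phases and writes them in $R$ mutually
unbiased bases. In one basis, the error is of constant size, but it lives on the subspace where two
of the $t$ copies collide. For a given pair of copies, the collision projectors of all the bases
sum to an operator of norm at most 2. Averaging over $R$ bases therefore divides the error by $R$,
whereas independent sampling gains only $\sqrt R$.

The ingredients are known. The phases come from $B_t$-sets \cite{BC}, whose connection with
designs is developed in \cite{IMEG}. The identity for collision projectors is the 2-design property
of mutually unbiased bases \cite{KR}. The idea of suppressing collisions with a 2-design appears in
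\cite{MPSY} and, for relative error and $t\leq3$, in \cite{ZCYZ}. Our observation is that, for every
$t$, a {\em partial} set of $O(t^2/\epsilon)$ bases already gives relative error $\epsilon$, and
that this beats sparsification.

For errors below the range of Theorem \ref{thm:main}, we have an existence result.

\begin{Theorem}\label{thm:small}
Fix $t\geq2$. Let $N\geq2t^2$ be a power of 2 and let $0<\epsilon\leq2t^2/N$. There is an
$\epsilon$-approximate $(t,t)$-design in $\C^N$, with equal probabilities, of size
\[ O\left(\left(\frac{N^t}{\epsilon}+\frac{N^{t-2}}{\epsilon^2}\right)\log N\right).\]
\end{Theorem}

So the size stays linear in $1/\epsilon$, up to a logarithm, down to $\epsilon=N^{-2}$. In the whole
range of Theorem \ref{thm:small}, it is smaller than $N^t/\epsilon^2$ by a factor $\Omega(N/\log N)$.

Call a state {\em flat} in an orthonormal basis if all its amplitudes in that basis have modulus
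$1/\sqrt N$. The next theorem shows that our number of bases is optimal for fixed $t\geq4$.

\begin{Theorem}\label{thm:lower}
Let $t\geq4$ and $N\geq3$. In an $\epsilon$-approximate $(t,t)$-design, the states that are flat in
any one basis have total probability at most $36\epsilon+9/N$. In particular, if $\epsilon\geq1/N$
and each state is flat in one of $R$ bases, then $R\geq1/(45\epsilon)$.
\end{Theorem}

The application in \cite{AE} was a derandomization of Sen's result \cite{Sen} on distinguishing two
states by a random measurement. It covered states at Frobenius distance $\Omega(N^{-1/12})$.
Our designs need no such restriction.

\begin{Theorem}\label{thm:povm}
Let $N$ be a power of 2 and let $\hat M$ be the POVM of the ensemble in section \ref{sec:main}, with
$t\geq4$ and $R$ bases, $2\leq R\leq N+1$. For all mixed states $\rho_1,\rho_2$,
\[ \|\hat M(\rho_1)-\hat M(\rho_2)\|_1\geq\frac{\pi^2}{48}\left(1-\frac1R\right)\|\rho_1-\rho_2\|_F .\]
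\end{Theorem}

For $t=4$ and $R=2$, this is an efficient measurement with $2N^4$ outcomes.
(Without efficiency, $O(N^2)$ outcomes are known to suffice \cite{AL}.)

Finally, we turn to unitaries. Let $\Phi$ be the average of the channel
$X\mapsto U^{\otimes t}X(U^\dagger)^{\otimes t}$ over a distribution of unitaries $U$, and let $\Phi_H$
be its Haar average. The distribution is a {\em unitary $t$-design with relative error $\epsilon$} if
$(1+\epsilon)\Phi_H-\Phi$ and $\Phi-(1-\epsilon)\Phi_H$ are completely positive \cite{BHH}.

\begin{Theorem}\label{thm:unitary}
Let $t\geq2$, $N=2^n$ and $5t^2\,t!/N\leq\epsilon\leq1$. There is an explicit unitary $t$-design with
relative error $\epsilon$ that is uniform on at most $(10t^2\,t!/\epsilon)^3N^{2t}$ unitaries.
Each of them has a circuit of size $\mathrm{poly}(n,t)$, computable from its index in polynomial time.
\end{Theorem}

Any such design with $\epsilon<1$ has at least $N^{2t}/t!$ elements, so the dependence on $N$ is optimal.
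The seed length is $2nt+3\log_2(1/\epsilon)+O(t\log t)$. In comparison, \cite{OSP} gives
$O(nt+\log(1/\epsilon))$, and Cui, Schuster, Brand\~ao and Huang \cite{CSBH} use $3nt+5n/2$ bits for the
weaker notion of measurable error. Sparsification has a better dependence on $\epsilon$ than
Theorem \ref{thm:unitary}, but is not efficient.

The paper is organized as follows. Section \ref{sec:defs} gives a sufficient condition for a design.
Section \ref{sec:construct} proves Theorems \ref{thm:main}, \ref{thm:small} and \ref{thm:lower}.
Sections \ref{sec:povm} and \ref{sec:unitary} prove Theorems \ref{thm:povm} and \ref{thm:unitary}.
Appendix \ref{app:haar} computes a Haar average, appendix \ref{app:bases} constructs the bases, and
appendix \ref{app:eff} describes the circuits.

\section{Moments and collisions}\label{sec:defs}

Both $\sigma$ and $\sigma_H$ are supported on the symmetric subspace $\Hs$ of $(\C^N)^{\otimes t}$, and we
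regard them as operators on it. This space has an orthonormal basis $\ket\alpha$, indexed by vectors
$\alpha=(\alpha_x)$ of $N$ non-negative integers with sum $t$. Here $\ket\alpha$ is the uniform superposition
of the $t!/\alpha!$ strings in which each $x$ occurs $\alpha_x$ times, and $\alpha!=\prod_x\alpha_x!$.
For any vector $\ket\phi=\sum_x\phi_x\ket x$,
\begin{equation}\label{eq:coord}
\bra\alpha\,\ket\phi^{\otimes t}=\sqrt{\frac{t!}{\alpha!}}\,\prod_x\phi_x^{\alpha_x}.
\end{equation}
The representation $U\mapsto U^{\otimes t}$ on $\Hs$ is irreducible. Hence
\begin{equation}\label{eq:haar}
\sigma_H=\frac IM=\frac{t!}{\gamma N^t}\,I,\qquad\mbox{where}\quad
1\leq\gamma=\prod_{j=0}^{t-1}\left(1+\frac jN\right)\leq e^{\tau/N}.
\end{equation}

For a unitary $V$, define the {\em collision projector} on two copies and the {\em collision count} on
$t$ copies by
\[ \Delta(V)=\sum_x\left(V\proj xV^\dagger\right)^{\otimes2},\qquad
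C(V)=\sum_{1\leq a<b\leq t}\Delta(V)_{ab},\]
where the subscript says which two copies are acted on. The operator $C(V)$ commutes with permutations of
the copies, so it preserves $\Hs$. Put $C=C(I)$. Then $C(V)=V^{\otimes t}C(V^\dagger)^{\otimes t}$ and
\[ C\ket\alpha=c(\alpha)\ket\alpha,\qquad c(\alpha)=\sum_x\binom{\alpha_x}2 .\]

\begin{Definition}\label{def:phase}
A family $\mathcal Z$ of functions $z$ from the $N$ basis labels to the unit circle is $t$-wise uniform if,
for every $k\leq t$ and uniformly random $z\in\mathcal Z$,
\[ E\left[\prod_{i=1}^kz(x_i)\overline{z(y_i)}\right]=
\begin{cases}1&\mbox{if }\{x_1,\ldots,x_k\}=\{y_1,\ldots,y_k\}\mbox{ as multisets},\\
0&\mbox{otherwise.}\end{cases}\]
\end{Definition}

These are the moments of independent uniformly random phases. Let
$\ket{\psi_z}=N^{-1/2}\sum_xz(x)\ket x$. By (\ref{eq:coord}),
\begin{equation}\label{eq:D}
E_z(\proj{\psi_z})^{\otimes t}=\frac{t!}{N^t}\,D,\qquad D=\sum_\alpha\frac1{\alpha!}\proj\alpha .
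\end{equation}

\begin{Claim}\label{claim:D}
$I-\frac12C\leq D\leq I$. Moreover, $D$ and $I-\frac12C$ agree on every $\ket\alpha$ with $c(\alpha)\leq1$.
\end{Claim}

\proof
If $c(\alpha)=0$, then $\alpha!=1$. If $c(\alpha)=1$, then $\alpha!=2$. If $c(\alpha)\geq2$, then
$1-c(\alpha)/2\leq0<1/\alpha!\leq1$.
\qed

So the error on $t$ copies is controlled by an operator that involves only two copies at a time.
This gives our sufficient condition.

\begin{Theorem}\label{thm:cond}
Let $\mathcal Z$ be $t$-wise uniform and let $V_1,\ldots,V_R$ be unitaries with
$\sum_{r=1}^R\Delta(V_r)\leq\kappa I$. Then the uniform distribution on the $R|\mathcal Z|$ states
$V_r\ket{\psi_z}$ has first moment $I/N$ and satisfies
\[ \left(1-\frac{\kappa\tau}{2R}\right)\sigma_H\leq\sigma\leq e^{\tau/N}\sigma_H .\]
\end{Theorem}

\proof
Definition \ref{def:phase} with $k=1$ gives $E_z\proj{\psi_z}=I/N$, and this is unchanged by $V_r$.
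By (\ref{eq:haar}) and (\ref{eq:D}),
\begin{equation}\label{eq:avg}
M\sigma=\gamma\bar D,\qquad\bar D=\frac1R\sum_{r=1}^RV_r^{\otimes t}D(V_r^\dagger)^{\otimes t}.
\end{equation}
Claim \ref{claim:D} gives $\bar D\leq I$ and
\[ \bar D\geq I-\frac1{2R}\sum_{r=1}^RC(V_r)
=I-\frac1{2R}\sum_{a<b}\left(\sum_{r=1}^R\Delta(V_r)\right)_{ab}
\geq\left(1-\frac{\kappa\tau}{2R}\right)I .\]
Since $\bar D\geq0$ and $1\leq\gamma\leq e^{\tau/N}$, both inequalities follow.
\qed

\section{Constructing approximate $(t,t)$-designs}\label{sec:construct}

\subsection{Main construction}\label{sec:main}

We need a small family of phases and a family of bases. The first lemma is a variant of the construction
of Bose and Chowla \cite{BC} that works in every characteristic.

\begin{Lemma}\label{lem:phase}
For every prime power $Q\geq N$, there is a $t$-wise uniform family of size $Q^t$.
\end{Lemma}

\proof
Identify the basis labels with distinct elements of $\F_Q$. Let $G$ be the group of polynomials
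$1+a_1T+\ldots+a_tT^t$ over $\F_Q$ under multiplication modulo $T^{t+1}$. It is abelian and has order $Q^t$.
For each character $\chi$ of $G$, put
\[ z_\chi(x)=\chi(1+xT).\]
By orthogonality of characters, the expectation in Definition \ref{def:phase} is 1 if
$\prod_i(1+x_iT)=\prod_i(1+y_iT)$ in $G$, and 0 otherwise. Both products have degree at most $k\leq t$, so they
are equal in $G$ only if they are equal as polynomials. By unique factorization, this means that the two
multisets have the same nonzero elements. As both have $k$ elements, they also contain 0 equally often.
\qed

\begin{Lemma}\label{lem:bases}
\begin{enumerate}
\item {\rm\cite{WF,KR}} If $N=2^n$, there are explicit Clifford unitaries $V_1,\ldots,V_{N+1}$ with
$\sum_r\Delta(V_r)=I+\Swap$.
\item If $p$ is an odd prime and $N\leq p\leq2N$, there are explicit unitaries $V_1,\ldots,V_p$ on $\C^N$ with
$\sum_r\Delta(V_r)\leq8I$.
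\end{enumerate}
\end{Lemma}

\proof In appendix \ref{app:bases}. \qed

We can now prove Theorem \ref{thm:main}. The design is the uniform distribution on the states
\begin{equation}\label{eq:states}
V_r\,\frac1{\sqrt N}\sum_x\chi(1+xT)\ket x,\qquad r\in\{1,\ldots,R\},\quad\chi\mbox{ a character of }G.
\end{equation}
Every $\Delta(V_r)$ is positive semidefinite, so the bounds of Lemma \ref{lem:bases} also hold for the sum over
the first $R$ bases.

If $N$ is a power of 2, take $Q=N$, $\kappa=2$ and $R=\lceil\tau/\epsilon\rceil$. Otherwise, choose an odd prime
$p$ with $N\leq p\leq2N$, and take $Q=p$, $\kappa=8$ and $R=\lceil4\tau/\epsilon\rceil$. Since
$\epsilon\geq2t^2/N\geq4\tau/N$, we have $R\leq N$ in both cases, so there are enough bases. In both cases,
$\kappa\tau/(2R)\leq\epsilon$ and $e^{\tau/N}\leq e^{\epsilon/4}\leq1+\epsilon$. By Theorem \ref{thm:cond},
the $RQ^t$ states (\ref{eq:states}) form an $\epsilon$-approximate $(t,t)$-design.
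This proves Theorem \ref{thm:main}.

\subsection{Smaller errors}

To prove Theorem \ref{thm:small}, we start from the ensemble (\ref{eq:states}) with all $R=N+1$ bases. Its error
is much smaller in mean square than in norm. Let $\sigma$ be its moment and let $X=M\sigma-I$, so that $\Tr X=0$.

\begin{Claim}\label{claim:var}
$\|X\|=O(1/N)$ and $\Tr(X^2)/M=O(1/N^3)$.
\end{Claim}

\proof
Put $B=D-I+\frac12C$, and let $\bar B$ and $\bar C$ be the averages of $B$ and $C$ over the bases, as in
(\ref{eq:avg}). By Claim \ref{claim:D}, $0\leq B\leq\frac12C$. On $\Hs$ every swap acts as the identity, so
Lemma \ref{lem:bases} gives $\bar C=\frac{2\tau}{N+1}I$. Therefore
\[ M\sigma=\gamma\left(1-\frac\tau{N+1}\right)I+\gamma\bar B,\qquad0\leq\bar B\leq\frac\tau{N+1}I .\]
Let $b=\Tr\bar B/M=\Tr B/M$. Since $X$ is traceless, $X=\gamma(\bar B-bI)$. As $\gamma\leq2$, this gives
$\|X\|\leq2\tau/(N+1)$.

By Claim \ref{claim:D}, $B\ket\alpha=0$ unless $c(\alpha)\geq2$. Such an $\alpha$ has at most $t-2$ nonzero entries,
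so there are $O(N^{t-2})$ of them. Since $\|B\|\leq\tau/2$ and $M\geq N^t/t!$, we get $b=O(N^{-2})$. Hence
$\Tr(X^2)/M\leq\gamma^2\|\bar B\|\,b=O(N^{-3})$.
\qed

We use the matrix Bernstein inequality.

\begin{Lemma}\label{lem:bern}
{\rm\cite[Theorem 1.4]{Tropp}} Let $X_1,\ldots,X_L$ be independent random Hermitian $M\times M$ matrices with
$E[X_l]=0$, $\|X_l\|\leq h$ and $\|E[X_l^2]\|\leq v$. Then
\[ \Pr\left[\Big\|\frac1L\sum_lX_l\Big\|\geq\epsilon\right]\leq
2M\exp\left(-\frac{L\epsilon^2/2}{v+h\epsilon/3}\right).\]
\end{Lemma}

Take independent Haar-random unitaries $U_1,\ldots,U_L$ and form the union of the $L$ rotated copies of the
ensemble. Its first moment is $I/N$. Its relative error is $\|\frac1L\sum_lX_l\|$, where
$X_l=U_l^{\otimes t}X(U_l^\dagger)^{\otimes t}$. By irreducibility of $\Hs$, $E[X_l]=0$ and
$E[X_l^2]=(\Tr(X^2)/M)I$. By Claim \ref{claim:var}, Lemma \ref{lem:bern} applies with $h=O(1/N)$ and
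$v=O(1/N^3)$. Since $\log M=O(\log N)$ and $N\epsilon\leq2t^2$, the failure probability is below 1 for some integer
\[ L=O\left(\left(\frac1{N\epsilon}+\frac1{N^3\epsilon^2}\right)\log N\right).\]
The union has $L(N+1)N^t$ states. This proves Theorem \ref{thm:small}.

\subsection{Fewer bases are not sufficient}

We now prove Theorem \ref{thm:lower}. Work in the given basis and let $s(\phi)=\sum_x|\phi_x|^4$. By
(\ref{eq:coord}) and (\ref{eq:haar}), applied with 2 and 4 copies, the Haar averages of $s$ and $s^2$ are
\[ \mu=\frac2{N+1},\qquad
\frac{24N+4N(N-1)}{N(N+1)(N+2)(N+3)}=\mu^2\,\frac{(N+1)(N+5)}{(N+2)(N+3)}\leq\mu^2\left(1+\frac1N\right).\]
The quantities $s$ and $s^2$ are the expectations of the positive operators $\Delta(I)$ and
$\Delta(I)\otimes\Delta(I)$ on 2 and 4 copies of $\ket\phi$. Since $t\geq4$, their averages over the design are within
a factor $1\pm\epsilon$ of the Haar averages. Over the design, therefore,
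\[ E[(s-\mu)^2]\leq\mu^2\left((1+\epsilon)\left(1+\frac1N\right)-2(1-\epsilon)+1\right)
\leq\mu^2\left(4\epsilon+\frac1N\right).\]
A flat state has $s=1/N$, and so $\mu-s=\mu\frac{N-1}{2N}\geq\mu/3$. By Markov's inequality, the flat states have
total probability at most $9(4\epsilon+1/N)$. The second statement of the theorem follows by a union bound over the
$R$ bases.

\section{Distinguishing states}\label{sec:povm}

In this section we prove Theorem \ref{thm:povm}. As in \cite{AE}, we use Berger's inequality \cite{Berger},
\begin{equation}\label{eq:berger}
E[|S|]\geq\frac{E[S^2]^{3/2}}{E[S^4]^{1/2}} .
\end{equation}
The difference is that we apply it inside each basis, where the moments are known exactly.

Let $X=\rho_1-\rho_2$ and $f=\|X\|_F>0$. Let $Y_r$ be the matrix $V_r^\dagger XV_r$ with its diagonal replaced by zeros.
Since $\Tr X=0$ and $\ket{\psi_z}$ is flat,
\[ N\bra{\psi_z}V_r^\dagger XV_r\ket{\psi_z}=S_r,\qquad S_r=\sum_{x\neq y}(Y_r)_{xy}\,\overline{z(x)}z(y).\]
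Thus $\|\hat M(\rho_1)-\hat M(\rho_2)\|_1=\frac1R\sum_rE_z|S_r|$.

\begin{Claim}
$E_z|S_r|\geq\frac{\pi^2}{48}\|Y_r\|_F$.
\end{Claim}

\proof
As $t\geq4$, we may compute $E[S_r^2]$ and $E[S_r^4]$ with independent uniform phases. Then $E[S_r^2]=\|Y_r\|_F^2$.
Let $g$ be a vector of independent standard complex Gaussians whose phases are the $z(x)$. Since $E|g_x|=\sqrt\pi/2$ and
$Y_r$ has zero diagonal, $E[g^\dagger Y_rg\mid z]=\frac\pi4S_r$. The variable $g^\dagger Y_rg$ is a sum of independent
exponential variables of mean 1, weighted by the eigenvalues of $Y_r$. Its $k$-th cumulant is therefore
$(k-1)!\Tr Y_r^k$, and its mean is 0. By Jensen's inequality,
\[ \left(\frac\pi4\right)^4E[S_r^4]\leq E[(g^\dagger Y_rg)^4]=3(\Tr Y_r^2)^2+6\Tr Y_r^4\leq9\|Y_r\|_F^4 .\]
Now apply (\ref{eq:berger}).
\qed

The sum of the squared diagonal entries of $V_r^\dagger XV_r$ is $f^2-\|Y_r\|_F^2=\Tr[\Delta(V_r)(X\otimes X)]$. By
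Lemma \ref{lem:bases}, these non-negative numbers add up, over all $N+1$ bases, to $(\Tr X)^2+\Tr X^2=f^2$.
Since $\|Y_r\|_F\leq f$,
\[ \frac1R\sum_{r=1}^R\|Y_r\|_F\geq\frac1{Rf}\sum_{r=1}^R\|Y_r\|_F^2\geq\left(1-\frac1R\right)f .\]
Together with the claim, this proves Theorem \ref{thm:povm}.

\section{Unitary designs}\label{sec:unitary}

In this section we prove Theorem \ref{thm:unitary}. We view a unitary as a vector
$\ket U=\sum_{x,y}U_{xy}\ket x\ket y$ in $\C^N\otimes\C^N$, so that $\ket{AUB^T}=(A\otimes B)\ket U$. For a distribution
of unitaries, let
\[ K=\frac{N^t}{t!}\,E\,(\proj U)^{\otimes t},\]
regarded as an operator on the symmetric subspace of $(\C^N\otimes\C^N)^{\otimes t}$. Let $K_H$ be the same operator for the
Haar measure. These are rescaled Choi matrices of $\Phi$ and $\Phi_H$. Hence relative error $\epsilon$ is equivalent to
$(1-\epsilon)K_H\leq K\leq(1+\epsilon)K_H$. The following estimate is standard; compare \cite{SHH}.

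\begin{Lemma}\label{lem:KH}
For $N\geq t$, $\ (1-\tau/N)K_H\leq I\leq e^{\tau/N}K_H$.
\end{Lemma}

\proof In appendix \ref{app:haar}. \qed

In particular, $K_H$ has rank $\binom{N^2+t-1}t\geq N^{2t}/t!$, which gives the lower bound stated after
Theorem \ref{thm:unitary}.

Let $q=2^m$ be the least power of 2 with $q\geq5t^2\,t!/\epsilon$. Then $q\leq N$ and $q<10t^2\,t!/\epsilon$. Write
$\C^N=\C^q\otimes\C^{N/q}$ and identify the labels of the first factor with $\F_q$. We call this part of a basis label its
{\em head}. For $a\in\F_q$ and $c\in\F_q\setminus\{0\}$, define a $q\times q$ matrix by
\[ (G_{a,c})_{uv}=\frac1{\sqrt q}\,(-1)^{\tr\left(c\,v\,(u+a)^{-1}\right)},\]
where $\tr$ is the trace from $\F_q$ to $\F_2$ and $0^{-1}=0$. This is a Hadamard matrix with permuted rows, so it is unitary.
Let $F_{a,c}=G_{a,c}\otimes H^{\otimes(n-m)}$, where $H$ is the Hadamard gate. Let $Z_z$ be the diagonal matrix with entries
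$z(x)$. The design consists of the unitaries
\begin{equation}\label{eq:U}
U=(V_r\otimes I)\,Z_z\,F_{a,c}\,Z_{z'}\,(V_r\otimes I)^T .
\end{equation}
Here $z$ and $z'$ range over the family of Lemma \ref{lem:phase} with $Q=N$, and $V_1,\ldots,V_{q+1}$ are the unitaries of
Lemma \ref{lem:bases} in dimension $q$. All indices are uniform and independent. The number of choices is
$(q+1)q(q-1)N^{2t}\leq q^3N^{2t}$.

Alternating diagonal unitaries with a Fourier transform goes back to \cite{NHKW}, and the use of a 2-design to reach the
collision-free subspace to \cite{MPSY}. The point of (\ref{eq:U}) is that only the two phase layers depend on many random bits,
and they use exactly $nt$ bits each.

Let $K_0$ be the operator $K$ for the middle part $Z_zF_{a,c}Z_{z'}$. Let $C^{row}$ and $C^{col}$ count the pairs of copies
whose row labels, respectively column labels, have the same head.

\begin{Claim}\label{claim:K0}
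$\displaystyle\pm(K_0-I)\leq\frac{t!\,(2t+1)}q\,I+t!\,(C^{row}+C^{col})$.
\end{Claim}

\proof
We use the basis $\ket\alpha$ of section \ref{sec:defs}, where $\alpha$ is now a multiset of $t$ pairs $(x_i,y_i)$.
Both $C^{row}$ and $C^{col}$ are diagonal in this basis. By (\ref{eq:coord}) and Definition \ref{def:phase},
$\bra\alpha K_0\ket{\alpha'}=0$ unless $\alpha$ and $\alpha'$ have the same multiset of row labels and the same multiset of column
labels. So $K_0$ is block diagonal. Each block has size at most $t!$, since its members are the ways of matching the $t$ row labels
to the $t$ column labels. The diagonal entries are $1/\alpha!\leq1$.

Suppose that in some block two row labels or two column labels have the same head. Then $C^{row}+C^{col}\geq I$ on the block.
The block of $K_0$ is positive semidefinite with trace at most $t!$, so it differs from $I$ by at most $t!$ in norm.
The claim holds on this block.

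In every other block, the row heads $u_1,\ldots,u_t$ are distinct, and so are the column heads $v_1,\ldots,v_t$. The diagonal
entries are 1. An off-diagonal entry corresponds to $\alpha=\{(x_i,y_i)\}$ and $\alpha'=\{(x_i,y_{\pi(i)})\}$, for a permutation
$\pi$ other than the identity. Up to a sign coming from $H^{\otimes(n-m)}$, it equals
\[ E_{a,c}\,(-1)^{\tr(c\,w(a))},\qquad w(a)=\sum_{i=1}^t(v_i+v_{\pi(i)})(u_i+a)^{-1}.\]
For $a\notin\{u_1,\ldots,u_t\}$, we have $w(a)=P(a)/\prod_i(u_i+a)$, where
\[ P(a)=\sum_i(v_i+v_{\pi(i)})\prod_{j\neq i}(u_j+a)\]
has degree at most $t-1$. If $\pi(i)\neq i$, then $P(u_i)\neq0$, so $P$ is not the zero polynomial. Hence $w(a)=0$ for at most
$2t-1$ values of $a$. When $w(a)\neq0$, the average over $c$ is $-1/(q-1)$. The entry therefore has absolute value at most
\[ \frac{2t-1}q+\frac1{q-1}\leq\frac{2t+1}q .\]
Summing along a row shows that the block differs from $I$ by at most $t!\,(2t+1)/q$ in norm.
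\qed

The operator $K$ of (\ref{eq:U}) is the average over $r$ of $K_0$ conjugated by $V_r$ on the row head and the column head of every
copy. By Lemma \ref{lem:bases}, this average turns each of $C^{row}$ and $C^{col}$ into an operator that is at most
$\frac{2\tau}{q+1}I$. Claim \ref{claim:K0} then gives
\[ \|K-I\|\leq\frac{t!\,(2t+1+4\tau)}q=\frac{t!\,(2t^2+1)}q=:\delta .\]
By the choice of $q$, $\delta\leq\epsilon/2$. Also $\tau/N\leq\tau/q\leq\delta/8$. By Lemma \ref{lem:KH},
\[ (1-2\delta)K_H\leq(1-\delta)(1-\delta/8)K_H\leq K\leq(1+\delta)e^{\delta/8}K_H\leq(1+2\delta)K_H .\]
With the circuits of appendix \ref{app:eff}, this proves Theorem \ref{thm:unitary}.

\section{Open problems}

We have not determined the optimal dependence on $\epsilon$. Theorem \ref{thm:lower} applies only to designs built from flat states.
It does not rule out designs with $O(N^t)$ states and error tending to 0, or even exact designs of that size. The dependence on $t$
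is also open: for fixed $\epsilon$, our state designs exceed the lower bound $M$ by a factor of about $t^2\,t!$ when $N$ is a large power
of 2, while sparsification loses no such factor. Finally, it would be interesting to know whether unitary designs with
$O(N^{2t}/\epsilon)$ elements exist.

\appendix

\section{Haar average for unitaries}\label{app:haar}

We prove Lemma \ref{lem:KH}, using Schur--Weyl duality and the hook-content formula \cite{FH}. For a partition $\lambda$ of $t$, let
$W_\lambda$ be the corresponding irreducible representation of $U(N)$. Let $d_\lambda$ be the dimension of the corresponding
representation of the symmetric group. Under $U(N)\times U(N)$, the symmetric subspace of $(\C^N\otimes\C^N)^{\otimes t}$ decomposes
without multiplicities as $\bigoplus_\lambda W_\lambda\otimes W_\lambda$. The operator $K_H$ commutes with this action, so it is a scalar
$k_\lambda$ on each summand.

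The projector onto $W_\lambda\otimes W_\lambda$ is the restriction of the $\lambda$-isotypic projector on the $t$ row registers, which has
rank $d_\lambda\dim W_\lambda$. For any unitary $U$, tracing the column registers out of $(\proj U)^{\otimes t}$ leaves the identity.
Therefore $k_\lambda(\dim W_\lambda)^2=\frac{N^t}{t!}\,d_\lambda\dim W_\lambda$. Since
$\dim W_\lambda=\frac{d_\lambda}{t!}\prod_{(i,j)\in\lambda}(N+j-i)$, we obtain
\[ \frac1{k_\lambda}=\prod_{(i,j)\in\lambda}\left(1+\frac{j-i}N\right).\]
If the cells of $\lambda$ are listed row by row, the $k$-th cell has $|j-i|\leq k-1$. So $\sum|j-i|\leq\tau$, and the product lies
between $1-\tau/N$ and $e^{\tau/N}$.

\section{Proof of Lemma \ref{lem:bases}}\label{app:bases}

\noindent{\bf Part 1.} This is the construction of \cite{WF} and the identity of \cite{KR}; we include the short proof.
Fix a basis $\beta_1,\ldots,\beta_n$ of $\F_N$ over $\F_2$. For $r\in\F_N$, let $A_r$ be the symmetric 0-1 matrix with entries
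$\tr(r\beta_j\beta_k)$. The $N+1$ unitaries are the identity and
\[ V_r=\sum_{x\in\{0,1\}^n}i^{\,x^TA_rx}\proj x\;H^{\otimes n},\qquad r\in\F_N .\]
Each $V_r$ is a Clifford circuit with $O(n^2)$ gates, and its columns are flat in the standard basis.

For $r\neq r'$, the symmetric integer matrix $A=A_r-A_{r'}$ is invertible modulo 2, because the trace form is nondegenerate.
Also, $x^TAx\bmod4$ depends only on $x\bmod2$. An entry of $V_{r'}^\dagger V_r$ has the form
$\frac1N\sum_xi^{\,x^TAx}(-1)^{b\cdot x}$. Substituting $x=y+h$, its squared modulus is
\[ \frac1{N^2}\sum_hi^{\,h^TAh}(-1)^{b\cdot h}\sum_y(-1)^{y^TAh}=\frac1N .\]
So the bases are mutually unbiased.

Let $P_r$ be the map that keeps the diagonal part of a matrix in the $r$-th basis. By unbiasedness, the $N+1$ spaces of traceless matrices
that are diagonal in these bases are mutually orthogonal. Each has dimension $N-1$, so together they span all traceless matrices.
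Hence $\sum_rP_r(X)=X+\Tr(X)I$ for all $X$. Since $\Tr[\Delta(V_r)(X\otimes Y)]=\Tr[P_r(X)Y]$, this says that
$\sum_r\Delta(V_r)=\Swap+I$.

\medskip\noindent{\bf Part 2.} We use quadratic phases, in the spirit of \cite{WF,RS}. For $r\in\{1,\ldots,p\}$ and
$b\in\{0,\ldots,N-1\}$, let
\[ V_r\ket b=\frac1{\sqrt N}\sum_{x=0}^{N-1}e^{2\pi irx^2/p}\,e^{2\pi ibx/N}\ket x .\]
Summing over $b$ and $r$, the entry of $\sum_r\Delta(V_r)$ in row $(x,y)$ and column $(x',y')$ is $p/N$ if
\[ x+y\equiv x'+y'\pmod N\quad\mbox{and}\quad x^2+y^2\equiv x'^2+y'^2\pmod p,\]
and is 0 otherwise. Fix $(x,y)$. The first condition leaves at most two values for the integer $x'+y'$. For each of them, the second
condition is a quadratic equation for $x'$ modulo $p$ with leading coefficient 2. It has at most two solutions with $0\leq x'<N\leq p$.
Thus every row sum of this non-negative symmetric matrix is at most $4p/N\leq8$, and so is its norm.

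\section{Efficient implementation}\label{app:eff}

Let $N=Q=2^n$. Circuits may use ancillas, which are returned to $\ket0$. A representation of $\F_N$ can be found deterministically in
time $\mathrm{poly}(n)$ \cite{Shoup}.

We first put coordinates on the group $G$ of Lemma \ref{lem:phase}. For odd $j\leq t$, let $s_j$ be the number of integers $l\geq0$ with
$j2^l\leq t$. Then $\sum_js_j=t$. Let $g_{jk}=1+\beta_kT^j$ for $1\leq k\leq n$. In characteristic 2,
\[ g_{jk}^{2^l}=1+\beta_k^{2^l}T^{j2^l},\]
so $g_{jk}$ has order $2^{s_j}$ in $G$.

Every $g\in G$ is a product of powers of the $g_{jk}$, and the exponents can be found as follows. Suppose that
$g\equiv1\pmod{T^d}$ with $1\leq d\leq t$, and write $d=j2^l$ with $j$ odd. The elements $\beta_k^{2^l}$ form a basis of $\F_N$, so the
coefficient of $T^d$ in $g$ is $\sum_kc_k\beta_k^{2^l}$ for some bits $c_k$. Dividing $g$ by $\prod_kg_{jk}^{c_k2^l}$ gives an element
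that is 1 modulo $T^{d+1}$. After $t$ such steps we reach 1. Since $|G|=2^{nt}$, the resulting exponents
$e_{jk}(g)\in\mathbb Z/2^{s_j}$ are unique, and they give an isomorphism $G\cong\bigoplus_j(\mathbb Z/2^{s_j})^n$ that is computable in time
$\mathrm{poly}(n,t)$.

The characters of $G$ are therefore
\[ \chi_a(g)=\exp\Big(2\pi i\sum_{j,k}a_{jk}\,e_{jk}(g)/2^{s_j}\Big),\qquad a_{jk}\in\mathbb Z/2^{s_j},\]
and they are indexed by exactly $nt$ bits. Every value is a $2^{s_1}$-th root of unity, where $s_1=\lfloor\log_2t\rfloor+1$. To apply the
diagonal unitary $Z_\chi$ with entries $\chi(1+xT)$, we compute the phase reversibly, apply $s_1$ single-qubit phase gates, and uncompute.
The state (\ref{eq:states}) is $V_rZ_\chi H^{\otimes n}\ket0$, so it can be prepared with $\mathrm{poly}(n,t)$ gates.

Next, we implement the POVM. The map that sends $g\in G$ to its coefficient of $T$ is a homomorphism onto $(\F_N,+)$. So for each
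$b\in\{0,1\}^n$ there is a character $\eta_b$ of $G$ with $\eta_b(1+xT)=(-1)^{b\cdot x}$, where $x$ is written in the basis $\beta_k$.
Consequently, $V_rZ_\chi H^{\otimes n}\ket b$ is the state (\ref{eq:states}) with index $(r,\chi\eta_b)$. We choose $r$ and $\chi$ uniformly,
apply $(V_rZ_\chi H^{\otimes n})^\dagger$, measure $b$, and output $(r,\chi\eta_b)$. Each index arises from exactly $N$ pairs $(\chi,b)$.
On input $\rho$, the index of a state $\ket\phi$ is therefore output with probability $\frac N{RN^t}\bra\phi\rho\ket\phi$, as required.

Finally, consider the unitaries (\ref{eq:U}). The matrix $G_{a,c}$ consists of Hadamard gates, an invertible $\F_2$-linear change of labels,
and the permutation $u\mapsto c(u+a)^{-1}$ or its inverse. Both of these permutations are computable in time $\mathrm{poly}(m)$, so they have
reversible circuits of polynomial size. The remaining factors are $Z_z$, $Z_{z'}$ and Clifford circuits.

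\end{document}
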